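\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cK}{\mathscr K}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}

\title[Geography of fiber invariants]{Geography of fiber invariants of canonically fibred varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n\geq 3$ and $0<d<n$, we determine the pairs $(p_g(X),p_g(F))$ that occur for an $n$-fold $X$ of general type canonically fibred by $d$-folds $F$. The only restrictions are $p_g(X)>n-d$, $p_g(F)\geq 1$, and $p_g(F)\geq 2$ if $d=1$. Every such pair occurs with $X$ simply connected. If $n\geq 4$, every such pair also occurs with $X$ nonsingular and $K_X$ ample. If $n-d\geq 21$, then $p_g(F)$ is unbounded even when $X$ has all of these properties at once.
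\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field is $\bC$. Let $X$ be a projective $n$-fold of general type with at worst canonical singularities, and write $p_g(X)=h^0(X,K_X)$. When $p_g(X)\geq 2$, let $\varphi_1=\Phi_{|K_X|}$ be the canonical map. If its image has dimension $n-d$ with $d>0$, then $X$ is said to be {\it canonically fibred by $d$-folds}. In this case $F$ denotes a nonsingular model of an irreducible component of a general fiber of $\varphi_1$, and we call $(n,d,p_g(X),p_g(F))$ {\it the type of $X$}.

For $n=2$, Beauville \cite{Bea} proved that the genus of $F$ is bounded.

For Gorenstein minimal $3$-folds, Chen and Hacon \cite[Theorem 1.1]{CH} proved that $p_g(F)\leq 487$ if $d=1$ and $p_g(F)\leq 434$ if $d=2$. Examples in this class with large $p_g(F)$ are due to Chen and Cui \cite{CC}.

In general there are no such bounds. Hacon \cite{Hac} found $3$-folds with generically finite canonical maps of arbitrarily large degree, and Chen and Jiang \cite[Theorem 1.2]{CJ} showed that $p_g(F)$ is unbounded for every $n\geq 3$ and $0<d<n$. The varieties of Chen and Jiang are irregular, their minimal models are not Gorenstein, and those with $d=n-1$ have $p_g(X)=2$. The phenomenon is special to $|K_X|$: by Wang \cite{Wang}, who extended work of Lacini \cite{Lac}, the fibers of $\Phi_{|mK_X|}$ are birationally bounded for each $n$ and each $m\geq 2$.

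We study the following sharper form of the boundedness problem.

\begin{qu}\label{question}
Which quadruples $(n,d,p,g)$ with $n\geq 3$ are types of canonically fibred varieties? Does the answer change if one asks for $X$ to be simply connected, or nonsingular with $K_X$ ample?
\end{qu}

The canonical image lies in $\bP^{p-1}$, and $F$ is of general type with $K_F$ effective. So every type satisfies
\begin{equation}\label{adm}
0<d<n,\qquad p\geq n-d+1,\qquad g\geq 1,\qquad g\geq 2\ \text{ if }d=1.
\end{equation}
It turns out that there is no other restriction.

\begin{theo}\label{main}
Let $n\geq 3$. A quadruple of integers $(n,d,p,g)$ is the type of a canonically fibred variety of general type if and only if it satisfies \eqref{adm}. More precisely, assume \eqref{adm}.
\begin{itemize}
\item[(1)] There is a simply connected nonsingular projective variety of general type which has type $(n,d,p,g)$ and whose canonical model has Cartier index at most $2$.
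\item[(2)] If $n\geq 4$, there is a nonsingular projective variety with ample canonical divisor which has type $(n,d,p,g)$.
\end{itemize}
\end{theo}

The lower bounds on $n$ in (1) and (2) are optimal, by the theorems of Beauville and Chen--Hacon respectively. The latter theorem also shows that the index $2$ cannot be lowered when $n=3$. In high dimension, boundedness fails even if both conditions in Question \ref{question} are imposed together.

\begin{theo}\label{both}
For any integers $n,d,N$ with $0<d\leq n-21$ and $N>0$, there is a simply connected nonsingular projective $n$-fold $X$ with $K_X$ ample which is canonically fibred by $d$-folds $F$ with $p_g(F)>N$.
\end{theo}

We make no claim that the constant $21$ is optimal; see Question \ref{open}.

Theorem \ref{main}(1) is proved in Example \ref{E1}. For Theorem \ref{main}(2), Example \ref{E3} treats $g\geq 2$ and $n-d\geq 3$, using the varieties built in Example \ref{E2}. Example \ref{E4} treats $g=1$, as well as $g\geq 2$ with $n-d\leq 2$ and $d\geq 3$. Example \ref{E5} treats the remaining case $g\geq 2$, $(n,d)=(4,2)$. Theorem \ref{both} is proved in Example \ref{E6}.

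All our varieties are abelian covers \cite{Par} of products, as in \cite[Example 4.1]{CH} and \cite{CJ}. Example \ref{E3} uses the device of \cite[Example 2.1]{CJ}, in which an involution acting trivially on canonical forms is paired with a double cover of an abelian variety. The new input is a supply of {\it free} involutions of this kind, in every dimension $\geq 3$ and for every possible geometric genus. Double covers with $p_g=1$ of surfaces with $p_g=0$, which appear in Example \ref{E4}, were used in a similar way in \cite[Example 2.3]{CH}.

\medskip
From now on $k:=n-d$ is the dimension of the canonical image.

\section{\bf Construction of examples}

We begin with notation for covers. Let $Z$ be a nonsingular projective variety. A {\it class} on $Z$ is an element $c$ of $\bC(Z)^*/(\bC(Z)^*)^2$; we write this group additively. If the function $f_c$ represents $c$, write $\dv f_c=D_c-2L_c$ with $D_c$ effective and reduced, and put
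$$h(c):=h^0(Z,K_Z+L_c).$$
We say that $c$ {\it contributes} if $h(c)>0$. If $Z$ is simply connected, we identify $c$ with $D_c$. Classes are then the reduced divisors divisible by $2$ in $\Pic Z$, added modulo $2$. For instance, a class on $\bP^1$ is a set $I$ of even cardinality, and $h(I)=\max\{|I|/2-1,0\}$. On a product, $(c_1,\dots,c_s)$ denotes the sum of the pull-backs of classes $c_i$ on the factors, so that $h(c_1,\dots,c_s)=\prod h(c_i)$.

For a finite group $\cC$ of classes, let $\pi:X(\cC)\to Z$ be the normalization of $Z$ in $\bC(Z)(\sqrt{f_c}:c\in\cC)$. Its Galois group is $G=\Hom(\cC,\bF_2)$ and its branch divisor is $D=\bigcup D_c$. {\it We always require $D$ to have simple normal crossings.} For a prime divisor $B$, put $\gamma_B(c)=1$ if $B\leq D_c$ and $\gamma_B(c)=0$ otherwise. This defines $\gamma_B\in G$. The stabilizer of a point of $X(\cC)$ is generated by the $\gamma_B$ with $B$ passing through its image.

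The first lemma collects standard facts (cf.\ \cite{Par}).

\begin{lemm}\label{cover}
Let $X=X(\cC)$.
\begin{itemize}
\item[(1)] $X$ has canonical singularities and $2K_X\sim\pi^*(2K_Z+D)$. It is nonsingular if and only if, for each point of $Z$, the elements $\gamma_B$ attached to the components of $D$ through that point are linearly independent.
\item[(2)] $H^0(X,K_X)$ is the direct sum, over $c\in\cC$, of the spaces of forms $\pi^*\alpha/\sqrt{f_c}$, where $\alpha$ is a rational top form on $Z$ with $\dv\alpha+L_c\geq 0$. In particular $p_g(X)=\sum_{c\in\cC}h(c)$.
\item[(3)] Let $Z=Z'\times Z''$. Assume that the ratios of canonical forms of $X$ are algebraic over $\bC(Z')$ and that the canonical image has dimension $\dim Z'$. Then $F$ is birational to $X(\cC'')$, where $\cC''$ is the restriction of $\cC$ to a general $\{z'\}\times Z''$. The first assumption holds if all contributing classes have the form $(c',c'')$ for one fixed $c''$ with $h(c'')=1$.
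\item[(4)] Let $Z=Z_1\times Z_2$, let $\cC$ consist of classes $(c_1,c_2)$, and let $\cC_2$ be the group of all the $c_2$. Assume that $\cC\supset\cC_1\times 0$, where the branch divisor of $X(\cC_1)$ contains every $D_{c_1}$. If $X(\cC_1)$ and $X(\cC_2)$ are nonsingular, so is $X$.
\end{itemize}
\end{lemm}

\begin{proof}
Near a point lying on $B_1,\dots,B_r$, extract square roots of local equations of all the $B_i$. Locally $X$ is the quotient of the resulting manifold by the kernel of $\bF_2^r\to G$, $e_i\mapsto\gamma_{B_i}$. A nonzero element of this kernel changes the sign of at least two coordinates. So the quotient is canonical by the Reid--Tai criterion \cite[(4.11)]{Reid}, and it is nonsingular exactly when the kernel is zero. The Hurwitz formula gives the rest of (1). It also gives
$$\dv(\pi^*\alpha/\sqrt{f_c})=\pi^*\big(\dv\alpha+L_c+\tfrac12(D-D_c)\big),$$
and (2) follows by decomposing into $G$-eigenspaces.

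In (3), the field $\bC(Z')$ and the function field of the canonical image have the same algebraic closure in $\bC(X)$. So $F$ is birational to a component of a general fiber of $X\to Z'$, that is, to $X(\cC'')$. The last sentence of (3) follows from (2).

For (4), consider a linear relation among the $\gamma_B$ at a point. Evaluating on $\cC_1\times0$ shows that it involves no divisor coming from $Z_1$. It is then a relation for $\cC_2$, hence trivial.
\end{proof}

We shall use (2) as follows. Suppose that $Z$ is a product of projective spaces. Choose affine coordinates such that no hyperplane at infinity lies in $D$, and let $f_c$ be the polynomial equation of $D_c$. If $c$ and $c'$ contribute, then $f_c/f_{c'}$ is the square of a ratio of canonical forms, so it is constant on the fibers of $\varphi_1$. So are the coordinates of any factor on which the component of $c$ has $h\geq 2$.

The first part of the next lemma is a familiar consequence of Nori's theorem; compare Catanese's treatment of bidouble covers \cite{Cat}.

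\begin{lemm}\label{pi}
{\rm(1)} Let $Z$ be simply connected of dimension $\geq 2$, and let $H$ be very ample. Assume that $B^2\cdot H^{\dim Z-2}>0$ for every component $B$ of $D$, that $\cC$ is the group of all classes supported on $D$, and that $X(\cC)$ is nonsingular. Then $X(\cC)$ is simply connected.

{\rm(2)} Let $U=X(\cC_0)$ be a nonsingular simply connected cover of $Z_0$ with group $G$. Let $\rho$ be a homomorphism from $\cC_0$ to the group of classes on a simply connected variety $Z_1$, and put $\cC=\{(c,\rho(c)):c\in\cC_0\}$. Assume that, for each prime divisor $E\subset Z_1$, the element $\delta_E:=\gamma_E\circ\rho\in G$ has a fixed point on $U$. Then the nonsingular projective models of $X(\cC)$ are simply connected.
\end{lemm}

\begin{proof}
(1) A special case of \cite[Proposition 3.27]{Nori} says that, if $C$ is a simple normal crossing curve on a nonsingular projective surface $S$ and all its components have positive self-intersection, then the kernel of $\pi_1(S\setminus C)\to\pi_1(S)$ is abelian. Apply this to a surface $S\subset Z$ cut out by general members of $|H|$. By the Lefschetz theorems, $S$ is simply connected and $\pi_1(S\setminus D)\to\pi_1(Z\setminus D)$ is onto. Hence $\pi_1(Z\setminus D)$ is abelian, and it is generated by meridians. Its homomorphisms to $\bF_2$ are the elements of $\cC$. So the fundamental group of $\pi^{-1}(Z\setminus D)$ is generated by the squares of the meridians, and these bound discs in $X(\cC)$.

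(2) Let $Z_1^\circ$ be the complement of the divisors $E$ with $\delta_E\neq0$. Its preimage $X^\circ\subset X(\cC)$ is a fiber bundle with fiber $U$. Thus $\pi_1(X^\circ)\cong\pi_1(Z_1^\circ)$, and this group is normally generated by meridians. Take a small disc with coordinate $t$, transversal to $E$ at a general point. Over it, $X(\cC)$ is the quotient of $U\times\{s^2=t\}$ by $(\delta_E,\,s\mapsto-s)$. A fixed point of $\delta_E$ gives a section over the disc, and this section lifts to any resolution which is an isomorphism over $X^\circ$. So the surjection from $\pi_1(X^\circ)$ to the fundamental group of the resolution is trivial.
\end{proof}

Three building blocks will be used repeatedly.

\smallskip
(a) {\it The pair $(\Sigma_p,H)$.} For $p\geq 3$, let $\Sigma_p\subset\bP^{p-1}$ be $\bP^2$ if $p=3$, and a rational normal scroll isomorphic to $\mathbf F_0$ or $\mathbf F_1$ if $p\geq4$. Let $H$ be the hyperplane class, $K$ the canonical class, and $\ell$ a line (of the ruling, if $p\geq 4$). Then $h^0(H)=p$, the divisors $-K$ and $-K-\ell$ are big and base point free, and $h^0(K+H+\ell)=0$ because $(K+H+\ell)\cdot\ell=-1$. Let $\mu$ be the class of a general member of $|2(H-K)|$. Then $h(\mu)=p$, $h(0)=0$ and $2K+D_\mu\sim 2H$. The same definition of $\mu$ applies to $(\bP^1,\cO(p-1))$ for $p\geq2$.

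\smallskip
(b) {\it The pair $(A,\lambda)$.} Let $A$ be a product of elliptic curves and let $L$ have multidegree $(r,1,\dots,1)$ with $r\geq 1$. Let $\lambda$ be a class with $L_\lambda\sim L$ and $D_\lambda\in|2L|$ nonsingular. Then $h(\lambda)=r$ and $h(0)=1$.

\smallskip
(c) {\it Divisors of degree $2u+3$ in $\bP^u$.} Let $u\geq 2$. Let $D_0\subset\bP^u$ be a union of general hypersurfaces of total degree $2u+3$, more than $u$ of which have odd degree. Let $\cC_0$ be the group of all classes supported on $D_0$. The contributing classes are obtained by removing one hyperplane from $D_0$, and each has $h=1$. Any point is missed by some component $B'$ of odd degree, and for each component $B$ through that point, either $B$ or $B+B'$ lies in $\cC_0$. Hence $X(\cC_0)$ is nonsingular. It is simply connected by Lemma \ref{pi}(1).

\smallskip
In every example below, $Z$ is a product and $2K_Z+D$ is a sum of pull-backs of ample divisors, one from each factor. For a factor $\bP^1$ carrying constant branch points, this means that there are at least five of them. So $K_{X(\cC)}$ is always ample, and $X(\cC)$ is a canonical model of Cartier index at most $2$.

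\begin{exam}\label{E1}{\bf Simply connected varieties of every type.}
Fix $(n,d,p,g)$ satisfying \eqref{adm}, with $n\geq3$. We take $X=X(\cC)$ as in Lemma \ref{pi}(2). Each nonzero $\delta_E$ will be $\gamma_B$ or $\gamma_B+\gamma_{B'}$, for branch components $B,B'$ of $U\to Z_0$ that meet. Such an element has a fixed point on $U$.

\medskip
{\it Step 1. The fiber when $k\geq 2$.} We choose a $d$-fold $R$ with three divisors $R_1,R_2,R_3$.

If $g=1$, then $d\geq2$. Take $R=\bP^d$ and general hypersurfaces of degrees $2d-1$, $3$ and $1$.

If $g\geq 2$, take $R=\bP^1\times\bP^{d-1}$. Put $(r_1,r_2,r_3)=(2,2,g-1)$ for odd $g$, and $(1,3,g-1)$ for even $g$. Let $R_i$ be the sum of the pull-backs of $r_i$ general points of $\bP^1$ and, if $d>1$, of a general hypersurface of degree $d$ in $\bP^{d-1}$. Then $h(R_i+R_j)=(r_i+r_j)/2-1$ for $i\neq j$.

In both cases $2K_R+R_1+R_2+R_3$ is ample, and
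\begin{equation}\label{R}
h(R_1+R_2)=1,\qquad \sum_{i<j}h(R_i+R_j)=g.
\end{equation}

\medskip
{\it Step 2. The case $k=2$.} On $Z_0=\Sigma_p$ take general curves $B_1\in|2(-K-\ell)|$ and $B_2\in|2(H+\ell)|$, and let $\cC_0=\langle B_1,B_2\rangle$. The cover $U$ is nonsingular, and it is simply connected by Lemma \ref{pi}(1). Put $Z_1=R$ and $\rho(B_i)=R_i+R_3$. The nonzero $\delta_E$ are $\gamma_{B_1}$, $\gamma_{B_2}$ and their sum.

We have $h(B_1)=h^0(-\ell)=0$, $h(B_2)=h^0(K+H+\ell)=0$ and $h(B_1+B_2)=h^0(H)=p$. So only $(B_1+B_2,R_1+R_2)$ contributes, and $\varphi_1$ is the projection to $\Sigma_p\subset\bP^{p-1}$. By Lemma \ref{cover}(3) and \eqref{R}, $p_g(F)=g$.

\medskip
{\it Step 3. The case $k\geq3$.} Put $u=k-1$. Use (c) on $Z_0=\bP^u$, with $D_0$ consisting of hyperplanes $H_0,\dots,H_u$, a quadric $B_1$ and a hypersurface $B_2$ of degree $u$. The contributing classes are $\omega_j=D_0-H_j$. Together with $B_1$ they form a basis of $\cC_0$. Choose disjoint sets $I_0,I_1\subset\bP^1$ with $|I_0|=2(p-k)+4$ and $|I_1|=4$. Put $Z_1=\bP^1\times R$ and
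\begin{gather*}
\rho(\omega_0)=(I_0,R_1+R_2),\qquad \rho(\omega_j)=(I_1,R_1+R_2)\quad(1\leq j\leq u),\\
\rho(B_1)=(0,R_1+R_3).
\end{gather*}
Evaluating on the basis, we find that $\delta_E$, for $E$ in $R_1,R_2,R_3,I_1,I_0$, is respectively
$$\gamma_{B_1},\quad\gamma_{B_2},\quad\gamma_{B_1}+\gamma_{B_2},\quad\gamma_{H_0},\quad\gamma_{H_0}+\gamma_{B_2}.$$

We get $p_g(X)=h(I_0)+u\,h(I_1)=p$. Since $h(I_0)\geq2$, the coordinate of $\bP^1$ is constant on the fibers of $\varphi_1$. Comparing the equations of the contributing classes, we see that the ratios of the equations of the $H_j$ are constant on them too. So Lemma \ref{cover}(3) applies with $Z'=\bP^u\times\bP^1$, and $p_g(F)=g$ by \eqref{R}.

\medskip
{\it Step 4. The case $k=1$.} Here $d\geq2$. If $g\geq4$, let $Z_0=\Sigma_{g-1}$ and $\cC_0=\langle B_1,B_2\rangle$, with $B_1\in|-2K|$ and $B_2\in|2H|$ general. Then $h(B_1)=1$, $h(B_2)=0$ and $h(B_1+B_2)=g-1$. If $g=1,2,3$, use (c) on $Z_0=\bP^2$ with curves of degrees $(1,3,3)$, $(1,1,5)$, $(1,1,1,4)$ respectively. Let $B_1$ be a component of largest degree and $B_2$ one of the lines.

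In each case $U$ is nonsingular and simply connected, with $p_g(U)=g$. Every contributing class of $\cC_0$ contains $B_1$. Exactly one of them, say $c_0$, does not contain $B_2$, and $h(c_0)=1$.

Let $I\subset\bP^1$ consist of $2p+2$ points, and let $E_1,E_2,E_3\subset\bP^{d-2}$ be general hypersurfaces of degree $d-1$ (empty if $d=2$). Thus $h(E_i+E_j)=1$ for $i\neq j$. Put $Z_1=\bP^1\times\bP^{d-2}$ and
$$\rho(c)=\gamma_{B_1}(c)\,(I,E_1+E_3)+\gamma_{B_2}(c)\,(I,E_2+E_3).$$
Only $(c_0,I,E_1+E_3)$ contributes. So $p_g(X)=p$, and $\varphi_1$ is the projection to $\bP^1$ followed by a Veronese embedding. By Lemma \ref{cover}(3), $F$ is the corresponding cover of $Z_0\times\bP^{d-2}$, and $p_g(F)=\sum_{c\in\cC_0}h(c)=g$.
\end{exam}

{\em A resolution of $X$ is simply connected by Lemma \ref{pi}(2), and it has type $(n,d,p,g)$. This proves Theorem \ref{main}(1).}

\begin{exam}\label{E2}{\bf \'Etale double covers with no new canonical forms.}
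For every $k\geq3$ and $p\geq k+1$ we construct a $k$-fold $Z'$, a group $\cC'$ of classes and a class $\eta$ such that:
\begin{itemize}
\item[(i)] $X(\cC')$ is nonsingular with ample canonical divisor, its geometric genus is $p$, and its canonical map is generically finite;
\item[(ii)] $D_\eta$ lies in the branch divisor of $X(\cC')$, and no class in $\eta+\cC'$ contributes.
\end{itemize}

\medskip
{\it Step 1. A $3$-fold $W$.} We work on $\bP^1_x\times\bP^1_y\times\bP^1_z$. A finite subset of an affine line and its equation are denoted by the same letter.

On $\bP^1_x$ take disjoint sets $J,T_1,T_2,T_3$, with $|J|=2m\geq2$ and $|T_i|\in\{0,2\}$, having at least six points in all. On $\bP^1_y$ take five points, three of which are the zeros of linear polynomials with $\alpha_1+\alpha_2+\alpha_3=0$. Let $Y_i$ consist of the four points other than the zero of $\alpha_i$. On $\bP^1_z$ take three disjoint pairs $Q_1,Q_2,Q_3$ with union $Q$. Let $\cC_W$ be generated by
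$$\psi_i=(T_i,Y_i,Q_i)\quad(i=1,2,3),\qquad w=(J,0,Q).$$
(The classes $(Y_i,Q_i)$ define a known surface with $p_g=0$ isogenous to a product; see \cite{BC}.)

Let $e_1,e_2,e_3$ be the standard basis of $\bF_2^3$. The values of $\gamma_B$ on $(\psi_1,\psi_2,\psi_3;w)$ are
$$(e_i;0)\ \text{ for }T_i,\qquad(0;1)\ \text{ for }J,\qquad(e_i;1)\ \text{ for }Q_i.$$
For a point of $\bP^1_y$ they are $(v;0)$, where $v$ has at least two nonzero entries. Vectors coming from different factors are distinct. A vanishing sum of three, one from each factor, would have to involve $J$, and would force $v=e_i$. So $W=X(\cC_W)$ is nonsingular.

The classes $Y_1,Y_2,Y_3$ are independent, and a sum of two or three of them has two points. Thus the $Y_i$ are the only contributing classes in their span. Put $h_W(\chi)=\sum_{c\in\chi+\cC_W}h(c)$. For $\chi=(\xi,0,\zeta)$ we obtain
\begin{equation}\label{hW}
h_W(\chi)=\sum_{i=1}^3\Big(h(\xi+T_i)\,h(\zeta+Q_i)+h(\xi+T_i+J)\,h(\zeta+Q_i+Q)\Big).
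\end{equation}
In particular,
\begin{equation}\label{hW0}
h_W(\xi,0,0)=\sum_{i=1}^3h(\xi+T_i+J).
\end{equation}

\medskip
{\it Step 2. The case $k=3$.} Write $p=3(m-1)+s$ with $m\geq2$ and $1\leq s\leq3$, and let $T_i$ be nonempty exactly when $i\leq s$. Take $\cC'=\cC_W$ and $\eta=(J,0,0)$. By \eqref{hW0}, $p_g(W)=p$ and $h_W(\eta)=\sum h(T_i)=0$.

The contributing classes are the three classes $(T_i+J,Y_i,Q_i+Q)$. Let $\Gamma$ be a component of a general fiber of $\varphi_1$. Since $h(T_1+J)\geq2$, the function $x$ is constant on $\Gamma$. Comparing equations, we see that $(\alpha_1Q_1:\alpha_2Q_2:\alpha_3Q_3)$ is a constant $(a_1:a_2:a_3)$ on $\Gamma$, with all $a_i\neq0$. So the nonzero rational function $\sum a_i/Q_i(z)$ vanishes on $\Gamma$. Hence $z$ is constant on $\Gamma$, and then so is $y$. Thus $\Gamma$ is a point.

\medskip
{\it Step 3. The case $k\geq4$.} Take $|T_1|=|T_2|=2$ and $T_3=\emptyset$. Formula \eqref{hW} gives
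$$h_W(\tau,0,Q_1)=2h(\tau+T_1+J)+h(\tau+T_2)+h(\tau).$$
For $\tau\in\langle T_1,T_2\rangle$, the table lists this number and one contributing class in $(\tau,0,Q_1)+\cC_W$.
$$
\begin{array}{c|c|c}
\tau&h_W&\text{a contributing class}\\ \hline
T_1&2m-1&(T_1+T_2,\ Y_2,\ Q_1+Q_2)\\
0&2m&(T_1+J,\ Y_1,\ Q)\\
T_1+T_2&2m+1&(T_2+J,\ Y_1,\ Q)\\
T_2&2m+2&(T_1+T_2+J,\ Y_1,\ Q)
\end{array}
$$
We choose $m\geq 1$ and $k-1$ classes $\chi_j=(\tau_j,0,Q_1)$, $0\leq j\leq k-2$, with $\tau_j\in\langle T_1,T_2\rangle$, such that
$$\tau_0=T_1+T_2,\qquad\text{the $\tau_j$ are not all equal},\qquad\sum_jh_W(\chi_j)=p.$$
This is possible. Indeed, with $\tau_0=T_1+T_2$ the sum takes all values from $(2m-1)(k-1)+2$ to $(2m+2)(k-1)-1$. These intervals cover all integers $\geq k+1$. If all the $\tau_j$ are equal, replace $\tau_1,\tau_2$ by $0,T_2$; this does not change the sum.

Put $u=k-3$. Let $D_0\subset\bP^u$ consist of $u+2$ general hyperplanes $H_j=\{t_j=0\}$, normalized so that $\sum_{j=0}^{u+1}t_j=0$, and a general hypersurface of degree $u+1$. The classes $\omega_j=D_0-H_j$ are independent and define a nonsingular cover. They are the only contributing classes in their span, and $h(\omega_j)=1$. This is (c) if $u\geq2$, and the observation about the $Y_i$ if $u=1$.

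On $Z'=(\bP^1)^3\times\bP^u$, let $\cC'$ be generated by $\cC_W\times0$ and the classes $(\chi_j,\omega_j)$. By Lemma \ref{cover}(4), $X(\cC')$ is nonsingular. Its geometric genus is $\sum h_W(\chi_j)=p$.

Let $P$ consist of one point of $T_1$ and one point of $T_2$, and put $\eta=(J+P,0,Q_1,0)$. Every set $P+\tau_j+T_i$ has two points. By \eqref{hW0},
$$\sum_{c\in\eta+\cC'}h(c)=\sum_jh_W(J+P+\tau_j,0,0)=\sum_{i,j}h(P+\tau_j+T_i)=0.$$
This proves (ii).

\medskip
{\it Step 4. Generic finiteness for $k\geq4$.} Let $\Gamma$ be a component of a general fiber of $\varphi_1$. The class $c_0=(T_2+J,Y_1,Q,\omega_0)$ contributes and $h(Q)=2$, so $z$ is constant on $\Gamma$. The class $(T_1+T_2,Y_3,Q_1+Q_3,\omega_0)$ also lies in $\cC'$ and contributes. Comparing it with $c_0$ shows that
$$\kappa:=\frac{J(x)\,\alpha_3(y)}{T_1(x)\,\alpha_1(y)}$$
is constant on $\Gamma$. Note that $J\alpha_2/(T_1\alpha_1)=-(J+\kappa T_1)/T_1$.

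Next compare $c_0$ with $(c,\omega_j)$, where $c$ is the class listed in the table for $\tau_j$. We find that $t_j/t_0=a_jr_j(x)$ on $\Gamma$, where $a_j$ is a constant and
$$r_j=\frac{T_1}{J+\kappa T_1},\quad\frac{T_1}{T_2},\quad1,\quad T_1\qquad\text{for}\quad\tau_j=T_1,\quad0,\quad T_1+T_2,\quad T_2$$
respectively. Suppose that $x$ is not constant on $\Gamma$. Then $\sum a_jr_j(x)=0$ identically in $x$. Evaluating at a zero of $T_1$ gives $\sum_{\tau_j=\tau_0}a_j=0$, that is, $\sum_{\tau_j=\tau_0}t_j=0$ on $\Gamma$. But a nonempty proper subset of the $t_j$ is linearly independent, and $\Gamma$ passes through a general point. This is a contradiction.

So $x$ is constant on $\Gamma$. Then all $t_j/t_0$ are constant, and so is $y$ because $\kappa$ is. Hence $\Gamma$ is a point, and (i) is proved.
\end{exam}

{\em The class $\eta$ defines an \'etale double cover of $X(\cC')$ whose involution acts trivially on canonical forms.}

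\begin{exam}\label{E3}{\bf Nonsingular varieties with $k\geq3$ and $g\geq2$.}
Take $(Z',\cC',\eta)$ from Example \ref{E2}, and take $(A,\lambda)$ with $\dim A=d$ and $h(\lambda)=g-1$. On $Z'\times A$, let $\cC$ be generated by $\cC'\times0$ and $(\eta,\lambda)$. Then $X=X(\cC)$ is nonsingular by Lemma \ref{cover}(4). By (ii), all contributing classes lie in $\cC'\times0$. So $p_g(X)=p$, and $\varphi_1$ is the composite of $X\to X(\cC')$ with the canonical map of $X(\cC')$. By (i) and Lemma \ref{cover}(3), $F$ is the double cover of $A$ given by $\lambda$. Hence $p_g(F)=h(0)+h(\lambda)=g$.
\end{exam}

{\em This realizes every type with $n-d\geq3$ and $g\geq2$ by a nonsingular variety with ample canonical divisor.}

\begin{exam}\label{E4}{\bf Nonsingular varieties built on Campedelli surfaces.}

\medskip
{\it Step 1.} Index seven general lines in $\bP^2$ by $\bF_8^*$. The classes supported on them form the group $\cE$ of subsets of $\bF_8^*$ of even cardinality. Let $\sigma:\cE\to\bF_8$ send a subset to the sum of its elements, and put $\cK=\ker\sigma$. The contributing classes are the sets $\bF_8^*\setminus\{a\}$; they have $h=1$ and $\sigma=a$. Therefore
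\begin{equation}\label{camp}
\sum_{c\in\sigma^{-1}(a)}h(c)=\begin{cases}0&\text{if }a=0,\\1&\text{if }a\neq0.\end{cases}
\end{equation}
Given distinct $a,b\in\bF_8^*$, choose an additive subgroup of index two containing $b$ but not $a$. Its complement lies in $\cK$ and contains $a$ but not $b$. So $X(\cK)$ is nonsingular; it is the classical Campedelli surface. Fix a contributing class $\theta\in\cE$.

\medskip
{\it Step 2. The case $g=1$.} Here $d\geq2$. Take $(A,\lambda)$ with $\dim A=d-2$ and $h(\lambda)=1$; if $d=2$, let $A$ be a point and $\lambda=0$. Let $F$ be the cover of $\bP^2\times A$ defined by $\cK\times0$ and $(\theta,\lambda)$. It is nonsingular by Lemma \ref{cover}(4), and $p_g(F)=1$ by \eqref{camp}.

Let $X'$ be the $k$-fold $X(\cC')$ of Example \ref{E2} if $k\geq3$, and the $k$-dimensional double cover $X(\langle\mu\rangle)$ of (a) if $k\leq2$. Then $X=F\times X'$ has type $(n,d,p,1)$.

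\medskip
{\it Step 3. The case $g\geq2$, $k\leq2$, $d\geq3$.} Let $\Sigma$ be $\bP^1$ if $k=1$ and $\Sigma_p$ if $k=2$, with $\mu$ as in (a). Take $(A,\lambda)$ with $\dim A=d-2$ and $h(\lambda)=g-1$. On $\bP^2\times A\times\Sigma$, let $\cC$ be generated by
$$\cK\times0\times0,\qquad(\theta,\lambda,0),\qquad(\theta,0,\mu).$$
Then $X=X(\cC)$ is nonsingular by Lemma \ref{cover}(4). A contributing class must have last component $\mu$, and its first component cannot lie in $\cK$. So only $(\theta,0,\mu)$ contributes, and $\varphi_1$ is the projection to $\Sigma\subset\bP^{p-1}$. The restriction of $\cC$ to $\bP^2\times A$ is $(\cK+\langle\theta\rangle)\times\langle\lambda\rangle$. Hence $p_g(F)=h(0)+h(\lambda)=g$.
\end{exam}

{\em Only $4$-folds fibred by surfaces with $g\geq 2$ are still missing from Theorem \ref{main}(2).}

\begin{exam}\label{E5}{\bf Nonsingular $4$-folds canonically fibred by surfaces.}
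Let $p\geq3$ and $g\geq2$. Let $A$ be an elliptic curve, and let $\varepsilon\neq\varepsilon'$ be two nonzero classes on $A$ defining \'etale double covers. Then $h(\varepsilon)=h(\varepsilon')=h(\varepsilon+\varepsilon')=0$, and adding any of these classes to $\lambda$ does not change $h(\lambda)$. We keep the classes $Y_i$ on $\bP^1_y$ from Example \ref{E2}.

\medskip
{\it Step 1. The cases $g=2,3$.} Take $h(\lambda)=1$. Put $\varepsilon_2=\varepsilon$ if $g=2$, and $\varepsilon_2=0$ if $g=3$. On $A\times\bP^1_y$ let
$$\cC_1=\langle(\lambda,Y_1),\ (\varepsilon_2,Y_2),\ (\varepsilon,Y_3)\rangle.$$
On these generators, a point of $D_\lambda$ gives the vector $e_1$, while a branch point of $\bP^1_y$ gives a vector with at least two nonzero entries. So $X(\cC_1)$ is nonsingular.

On $A\times\bP^1_y\times\Sigma_p$, let $\cC$ be generated by $\cC_1\times0$ and $(\varepsilon',0,\mu)$. Then $X=X(\cC)$ is nonsingular by Lemma \ref{cover}(4). Only $(\lambda+\varepsilon',Y_1,\mu)$ contributes. So $\varphi_1$ is the projection to $\Sigma_p\subset\bP^{p-1}$, and
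$$p_g(F)=h(\lambda)+h(\lambda+\varepsilon')+h(\varepsilon_2)=g.$$

\medskip
{\it Step 2. The case $g\geq4$.} Write $g=3r+s$ with $r\geq1$ and $1\leq s\leq3$. Take $h(\lambda)=r$. Put $\varepsilon_i=0$ for $i\leq s$, and $\varepsilon_i=\varepsilon$ for $s<i\leq3$. On $\bP^1_x$ choose disjoint sets $J,T$ with $|J|=2\lfloor p/2\rfloor+2$, where $|T|=0$ for even $p$ and $|T|=2$ for odd $p$. On $\bP^1_z$ choose five points $q_1,q_2,q_3,a,b$. On $A\times\bP^1_x\times\bP^1_y\times\bP^1_z$, let $\cC$ be generated by
\begin{align*}
\psi_i&=(\varepsilon_i,\,0,\,Y_i,\,\{q_i,b\})\quad(i=1,2,3),& c_1&=(0,\,J+T,\,0,\,\{q_2,q_3\}),\\
c_2&=(0,\,T,\,0,\,\{a,b\}),& c_3&=(\lambda,\,J,\,0,\,0).
\end{align*}

Consider a vanishing sum of elements $\gamma_B$, with at most one from each factor. If it involves $a$ or $b$, evaluation on $c_2$ shows that it involves a point of $T$; but then its value on $c_1$ is $1$. So it involves neither. On $(\psi_1,\psi_2,\psi_3)$, the point $q_i$ gives $e_i$, a point of $\bP^1_y$ gives a vector with at least two nonzero entries, and the first two factors give zero. So the sum involves no point of the last two factors. Evaluating on $c_1$ and then on $c_3$ shows that it is empty. Hence $X=X(\cC)$ is nonsingular.

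By its $y$-component, a contributing class lies in $\psi_i+\langle c_1,c_2,c_3\rangle$ for some $i$. Its $z$-component has four points only if $i=1$ and $c_1$ occurs. Then $c_3$ cannot occur, since the $x$-component would be $T$ or $0$. So the contributing classes are
$$(0,\,J+T,\,Y_1,\,\{q_1,q_2,q_3,b\}),\qquad(0,\,J,\,Y_1,\,\{q_1,q_2,q_3,a\}),$$
and $p_g(X)=\lceil p/2\rceil+\lfloor p/2\rfloor=p$. As $\lceil p/2\rceil\geq2$, the function $x$ is constant on the fibers of $\varphi_1$. So is the ratio $T(x)(z-b)/(z-a)$ of the two equations. Thus Lemma \ref{cover}(3) applies with $Z'=\bP^1_x\times\bP^1_z$. The fiber $F$ is the cover of $A\times\bP^1_y$ defined by the $(\varepsilon_i,Y_i)$ and $(\lambda,0)$, and
$$p_g(F)=\sum_{i=1}^3\big(h(\varepsilon_i)+h(\varepsilon_i+\lambda)\big)=s+3r=g.$$
\end{exam}

{\em Examples \ref{E3}, \ref{E4} and \ref{E5} cover all quadruples satisfying \eqref{adm} with $n\geq4$. The proof of Theorem \ref{main} is complete.}

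\begin{exam}\label{E6}{\bf Simply connected nonsingular varieties with $K_X$ ample.}
Assume $k\geq21$, and put $u=k-20$. To kill the fundamental group, we let the branch divisors move over a surface. A single Campedelli configuration would then degenerate and produce singular points. We avoid this by tying nine configurations together with the Hamming code over $\bF_8$.

\medskip
{\it Step 1. A code.} We use $\cE,\cK,\sigma$ from Example \ref{E4}. To a polynomial $P=a_2t^2+a_1t+a_0\in\bF_8[t]$ attach the word $w(P)\in\bF_8^9$ consisting of its eight values on $\bF_8$ and the coefficient $a_1$. For fixed $a_2$, any two coordinates of $w(P)$ can be prescribed arbitrarily, and they determine $P$. If $a_2=0$ and $P\neq0$, then exactly one coordinate of $w(P)$ is zero.

Let $\cP\subset\cE^9$ be the preimage under $\sigma^{\times 9}$ of the group of words with $a_2=0$. The preimage of the set of words with $a_2=1$ is a coset $\Theta+\cP$. The group $\cP$ contains $\cK^9$, and it projects onto the product of any two of the factors $\cE$.

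A word with $a_2=1$ has no zero coordinate exactly when $P$ belongs to the set $\cA$ of the $28$ monic irreducible quadratics. Two distinct elements of $\cA$ agree in exactly one coordinate. Moreover, each coordinate $w_i:\cA\to\bF_8^*$ takes every value four times. Indeed, if $\xi\in\bF_{64}$ is a root of $P$, then $P(c)$ is the norm of $\xi+c$ and $a_1$ is the trace of $\xi$; and the norm and the trace take each nonzero value eight times on $\bF_{64}\setminus\bF_8$.

\medskip
{\it Step 2. A generically finite map.} Let $\ell_{i,a}$, for $1\leq i\leq 9$ and $a\in\bF_8^*$, be general linear forms on the $i$-th factor of $(\bP^2)^9$. We claim that the $28$ products
$$m_P=\prod_{i=1}^9\ell_{i,w_i(P)}\qquad(P\in\cA)$$
define a generically finite map $(\bP^2)^9\dashrightarrow\bP^{27}$.

Let $V$ be the space of functions $\cA\to\bC$ with sum zero. Let $V_i\subset V$ be the $6$-dimensional subspace of functions factoring through $w_i$. The orthogonal projection $\Pi_i:V\to V_i$ averages over the fibers of $w_i$. By Step 1, for $v\in V$ we have
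$$\sum_{i=1}^9(\Pi_iv)(P)=\frac14\Big(9v(P)+\sum_{P'\neq P}v(P')\Big)=2v(P).$$
So a sum of $s$ of the $\Pi_i$ has trace $6s$ and eigenvalues in $[0,2]$. Hence any $s$ of the $V_i$ span a space of dimension at least $3s$.

Rado's theorem \cite{Rado} says that a finite family of subspaces has a linearly independent system of representatives if any $s$ of its members span a space of dimension at least $s$. Applying it with each $V_i$ taken twice, we get $18$ independent vectors $v_i,v_i'\in V_i$. Regard them as functions on $\bF_8^*$, and put $\ell_{i,a}=1+v_i(a)x_i+v'_i(a)y_i$ in affine coordinates. The partial derivatives of $(\log m_P)_{P\in\cA}$ at the origin are the $v_i$ and $v_i'$, which are independent modulo constant functions. So for this choice the map is an immersion at the origin. This is an open condition on the $\ell_{i,a}$, and the claim follows.

\medskip
{\it Step 3. The cover.} Let $\Lambda$ consist of the $63$ pairs $(i,a)$ and three further symbols $\mu,\nu,\lambda$. Regard $\bF_2^\Lambda$ as the group of subsets of $\Lambda$, and let $\cC\subset\bF_2^\Lambda$ be generated by
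$$\cP,\qquad\{\nu\},\qquad\Theta+\{\lambda\},\qquad\Theta+\{\mu\}.$$
Let $S$ be the blow-up of $\bP^2$ at $66$ points. Choose an injection $\bF_2^\Lambda/\cC\to\Pic S/2\Pic S$, and lift the image of each $j\in\Lambda$ to $M_j\in\Pic S$. After adding a large even multiple of an ample divisor to each $M_j$, we may assume that the following divisors are very ample: each $M_j$, the divisor $2K_S+\sum_{j\in\Lambda}M_j$, and $K_S+\frac12\sum_{j\in c}M_j$ for each nonzero $c\in\cC$.

Put $Z=S\times(\bP^2)^9\times\bP^u\times\bP^d$, which has dimension $n$. Let $D_j$ be a general member of $|M_j\boxtimes N_j|$, where $N_j$ is
\begin{gather*}
\cO(1)\text{ on the $i$-th plane, if }j=(i,a);\qquad\cO_{\bP^u}(2u+4),\text{ if }j=\mu;\\
\cO_{\bP^d}(2d+2),\text{ if }j=\nu;\qquad\cO_{\bP^d}(2N),\text{ if }j=\lambda.
\end{gather*}
Each $D_j$ is the pull-back of a nonsingular very ample divisor on the product of $S$ with one other factor. The divisor $D=\sum D_j$ has simple normal crossings, and $2K_Z+D$ is ample. For $c\subset\Lambda$, the sum $\sum_{j\in c}D_j$ is divisible by $2$ if and only if $c\in\cC$. So $\cC$ is the group of all classes supported on $D$. Put $X=X(\cC)$.

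Fix a point of $Z$, and let $b_i$ be the number of divisors $D_{i,a}$ through it. The divisors belonging to $s$ given planes come from a normal crossing divisor on $S\times(\bP^2)^s$. So any $s$ of the $b_i$ have sum at most $2s+2$. Hence all $b_i\leq4$, and at most two of them exceed $2$.

Consider a relation among the $\gamma_{D_j}$ at this point. Evaluating on $\cK^9$ shows that it involves no $D_{i,a}$ with $b_i\leq2$. Now $\cP$ projects onto any two factors $\cE$, and no nonempty proper subset of $\bF_8^*$ meets every element of $\cE$ in an even number of points. So the relation involves no $D_{i,a}$ at all. The other three generators of $\cC$ then show that it is trivial. Thus $X$ is nonsingular and $K_X$ is ample. By Lemma \ref{pi}(1), $X$ is simply connected.

\medskip
{\it Step 4. The canonical map.} Let $c\in\cC$ contribute. The factor $\bP^u$ forces $\mu\in c$. If also $\lambda\in c$, then the part of $c$ in $\cE^9$ lies in $\cP$. Its word has a zero coordinate, so $h(c)=0$ by \eqref{camp}. Hence $\lambda\notin c$, and the factor $\bP^d$ forces $\nu\in c$. The contributing classes are therefore
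$$c_P=\{\mu,\nu\}\cup\{(i,a):a\neq w_i(P)\}\qquad(P\in\cA).$$
Each $K_Z+L_{c_P}$ is the pull-back of a very ample divisor on $S\times\bP^u$. So the projection to $S\times\bP^u$ is constant on the general fiber of $\varphi_1$. Over a general point of $S\times\bP^u$, the $D_{i,a}$ cut out general lines $\ell_{i,a}=0$. There the squares of the forms belonging to $c_P$ are constant multiples of $m_P$, up to a factor common to all $P$.

By Step 2, Lemma \ref{cover}(3) applies with $Z'=S\times(\bP^2)^9\times\bP^u$ and $Z''=\bP^d$. So $F$ is the $(\mathbb Z/2)^2$-cover of $\bP^d$ defined by two hypersurfaces of degrees $2d+2$ and $2N$. The sum of these two classes gives $p_g(F)\geq h^0(\cO_{\bP^d}(N))>N$.
\end{exam}

{\em Thus $X$ has all the properties required in Theorem \ref{both}.}

\begin{rema}
Fix $n\geq4$, $d$ and $p$, and let $g\to\infty$ in Examples \ref{E3}--\ref{E5}. Then $K_X^n=|\cC|\,(K_Z+\frac12D)^n$ tends to infinity along with $h(\lambda)$. So parts (2) and (3) of \cite[Question 2.6]{CJ} have negative answers for each individual value of $d$ and of $p_g(X)$ allowed by \eqref{adm}. In particular, assuming that $p_g(X)$ is large does not restore boundedness.
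\end{rema}

Our constructions do not decide whether the two parts of Theorem \ref{main} can always be realized by the same variety.

\begin{qu}\label{open}
Let $n\geq4$. Is every quadruple satisfying \eqref{adm} the type of a simply connected nonsingular projective variety with ample canonical divisor? Is $p_g(F)$ at least unbounded for such varieties when $n=4$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{BC} I. Bauer and F. Catanese, {\it Some new surfaces with $p_g=q=0$}, The Fano Conference, Univ. Torino, Turin, 2004, 123--142.

\bibitem{Bea} A. Beauville, {\it L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. {\bf 55} (1979), 121--140.

\bibitem{Cat} F. Catanese, {\it On the moduli spaces of surfaces of general type}, J. Differential Geom. {\bf 19} (1984), 483--515.

\bibitem{CC} M. Chen and A. Cui, {\it On canonically fibred algebraic $3$-folds -- some new examples}, arXiv:1005.3886.

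\bibitem{CH} M. Chen and C. D. Hacon, {\it On the geography of Gorenstein minimal $3$-folds of general type}, Asian J. Math. {\bf 10} (2006), 757--763.

\bibitem{CJ} M. Chen and Z. Jiang, {\it Unboundedness of fiber invariants of canonically fibred varieties of general type}, arXiv:1309.4327.

\bibitem{Hac} C. D. Hacon, {\it On the degree of the canonical maps of $3$-folds}, Proc. Japan Acad. Ser. A Math. Sci. {\bf 80} (2004), 166--167.

\bibitem{Lac} J. Lacini, {\it Boundedness of fibers for pluricanonical maps of varieties of general type}, arXiv:2006.05625.

\bibitem{Nori} M. V. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 305--344.

\bibitem{Par} R. Pardini, {\it Abelian covers of algebraic varieties}, J. Reine Angew. Math. {\bf 417} (1991), 191--213.

\bibitem{Rado} R. Rado, {\it A theorem on independence relations}, Quart. J. Math. Oxford Ser. {\bf 13} (1942), 83--89.

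\bibitem{Reid} M. Reid, {\it Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 345--414.

\bibitem{Wang} P. Wang, {\it On pluricanonical boundedness of varieties of general type}, arXiv:2508.21459.

\end{thebibliography}

\end{document}
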